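\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ce}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\nd}{\nabla}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\Up}{\Upsilon}
\newcommand{\si}{\sigma}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\MT}{M^{\mathbb{T}}}
\newcommand{\MS}{M^{\Sigma}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\TFS}{\operatorname{TFS}}
\newcommand{\im}{\operatorname{im}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }
  {\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Detour complexes and the Bach tensor: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gover, Somberg and Sou\v{c}ek attached a differential complex to each
Yang-Mills connection, and derived from it two sequences of natural
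operators. One begins with the operator for Einstein scales, the other
with the twistor operator. In dimension 4 both are conformally
invariant and are complexes exactly on Bach-flat manifolds. In
Riemannian signature the complexes are elliptic. We give a short,
self-contained proof of these results, for the same operators and in
all the original dimensions and signatures. The first sequence is
treated without tractors. For the second, one algebraic trace
condition yields the splitting operator, its conformal invariance and
the commutation relation it has to satisfy. Ellipticity is read off
from transverse fields. No Cartan connection, classification of
invariant operators or theory of higher spin Dirac operators is needed.
\end{abstract}

\maketitle

\section{Introduction}

Conformally invariant elliptic operators are scarce. For most tensor
and spinor bundles the best available substitute is an elliptic
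complex, and on a curved manifold a sequence of invariant operators is
seldom a complex. Among the exceptions are the deformation complexes
of self-dual connections \cite{AHS} and the detour complexes on forms
of Branson and Gover \cite{BG}. Gover, Somberg and Sou\v{c}ek
\cite{GSS} found two more. With conformal weights suppressed, these
are the formally self-adjoint sequences
\[
\ce^0\xrightarrow{P}\ce^{1,1}\xrightarrow{\MT}\ce^{1,1}
\xrightarrow{P^*}\ce^0
\qquad\text{and}\qquad
\bS\xrightarrow{\bT}\Tw\xrightarrow{\MS}\Tw\xrightarrow{\bT^*}\bS .
\]
Here $P$ is the operator whose nowhere vanishing solutions are
Einstein scales, $\bT$ is the twistor operator, and the middle
operators have orders two and three. In dimension 4 each sequence is
conformally invariant, and is a complex precisely when the Bach tensor
vanishes. In the other dimensions ($n\geq3$ and $n\geq4$ respectively)
they are complexes when the Cotton tensor vanishes as well. In
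Riemannian signature the complexes are elliptic. These are Theorems 4.3
and 4.5 of \cite{GSS}, and we reprove them as Theorems \ref{einthm}
and \ref{twthm}.

The original argument starts from a complex that exists for every
Yang-Mills connection \cite[Theorem 3.2]{GSS}, and transports it along
splitting operators for two tractor bundles. The first step is already
brief. We prove it, in substantially the same way, as Theorem
\ref{ymthm}. The labour lies in the second step, and there we use
three observations.

First, the sequence for Einstein scales needs neither tractors nor the
Yang-Mills complex. It follows from the Ricci identity by taking one
divergence.

Second, the splitting operator for the twistor sequence is the unique
solution of an algebraic trace condition (Proposition \ref{split}).
Its conformal invariance is then automatic. So is the commutation
relation, because the Clifford trace of the Weyl curvature is zero; in
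\cite{GSS} this relation is a separate calculation with the square of
the Dirac operator. The Yang-Mills property comes from one
$2\times2$ matrix commutator, so there is no passage through the
standard tractor and Cartan connections.

Third, to prove ellipticity we need the middle symbol only on the
kernel of the last symbol (Lemma \ref{test}). There $\MS$ behaves as a
non-zero multiple of the cube of the Dirac operator. This replaces the
longest part of the original proof, which uses a further splitting
operator, the uniqueness of conformally invariant operators, and the
ellipticity and intertwining properties of two higher spin Dirac
operators.

The statements, the operators and the idea of translating the
Yang-Mills complex are due to \cite{GSS}; see also the survey
\cite{Go}. Our tools have precedents too. The calculation for $P$ is
the classical derivation of the integrability conditions for
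conformally Einstein metrics \cite{KNT,GN}, carried out without
setting $P\si=0$. Characterising a splitting operator by a trace
condition is the mechanism behind Bernstein-Gelfand-Gelfand sequences
\cite{CSS,CD}, and Gover, Latini and Waldron \cite{GLW} combined that
theory with Yang-Mills detour complexes in projective geometry. The
particular condition we use is the constraint on the gravitino
curvature in conformal supergravity \cite{KTvN,FT}, where it is also
customary to restrict to transverse, Clifford trace-free fields. The
Bach tensor was identified with the current of the four-dimensional
twistor connection by Merkulov \cite{Me}; see also \cite{KL}. In four
space-time dimensions the gauge invariance on Bach-flat backgrounds
has also been checked by Kuzenko and Ponds \cite{KP1,KP2}, in
two-component spinor calculus, and the physics of the first sequence
is discussed in \cite{DJW}. The contribution here is a complete and
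elementary proof in all dimensions, ellipticity included. It assumes
only the classical curvature identities and rescaling laws recalled in
Sections \ref{back} and \ref{twsect}.

\section{Background: curvature and conformal rescaling}\label{back}

Throughout, $g$ is a pseudo-Riemannian metric on an $n$-manifold and
$\nd$ is its Levi-Civita connection. We take $n\geq3$, except in
Section \ref{ymsect} where $n=2$ is allowed. Our conventions are those
of \cite{GSS}: $[\nd_a,\nd_b]v^c=R_{ab}{}^c{}_dv^d$, and
\begin{equation}\label{decomp}
R_{abcd}=C_{abcd}+2g_{c[a}\Rho_{b]d}+2g_{d[b}\Rho_{a]c},
\end{equation}
with $C$ the Weyl tensor and $\Rho$ the Schouten tensor. The Cotton and
Bach tensors are
\[
A_{cab}=\nd_a\Rho_{bc}-\nd_b\Rho_{ac},\qquad
B_{cb}=\nd^aA_{cab}+\Rho^{ad}C_{abdc}.
\]
By the Bianchi identities, $A$ is trace-free, $B$ is symmetric and
trace-free, and
\begin{equation}\label{bianchi}
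C_{[abc]d}=0,\qquad A_{[abc]}=0,\qquad \nd^aC_{abcd}=(n-3)A_{bcd}.
\end{equation}
As in \cite{GSS}, the metric is called {\em semi-harmonic} if $B=0$ and
$(n-4)A=0$. In dimension 4 this just means Bach-flat.

The suffix $[w]$ denotes twisting by conformal densities of weight
$w$. Indices are moved with the conformal metric, which has weight 2,
and densities of weight $-n$ can be integrated. We write $\ce^k(V)$
for $k$-forms with values in a bundle $V$, and $\ce^{1,1}$ for
trace-free symmetric covariant 2-tensors. The dual weights are
indicated by $\ce_k(V)=\ce^k(V)[2k-n]$ and $\ce_{1,1}=\ce^{1,1}[4-n]$.
Under $\widehat g=e^{2\omega}g$, with $\Up=d\omega$, the Weyl tensor is
unchanged. For functions $\si$ and 1-forms $\mu$ of weight $w$ we have
(see \cite{BEG})
\begin{equation}\label{rescale}
\begin{aligned}
\widehat\nd_a\si&=\nd_a\si+w\Up_a\si,\\
\widehat\nd_a\mu_b&=\nd_a\mu_b+(w-1)\Up_a\mu_b-\Up_b\mu_a
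  +g_{ab}\Up^c\mu_c,\\
\widehat\Rho_{ab}&=\Rho_{ab}-\nd_a\Up_b+\Up_a\Up_b
  -\tfrac12g_{ab}\Up^c\Up_c .
\end{aligned}
\end{equation}

In each integral below one of the sections has compact support.
Leading symbols are formed by replacing $\nd_a$ with $i\xi_a$, so that
formal adjoints have adjoint symbols. A sequence is {\em elliptic} if
its symbol sequence, with zeros added at both ends, is exact for all
$\xi\neq0$. All three ellipticity statements will come from the
following test.

\begin{lemma}\label{test}
Let $t:U\to W$ be an injective map of finite-dimensional inner product
spaces, and let $m:W\to W$ be self-adjoint with $mt=0$. If $m$ is
injective on $\ker t^*$, then
$0\to U\xrightarrow{t}W\xrightarrow{m}W\xrightarrow{t^*}U\to0$ is exact.
\end{lemma}
\begin{pf}
From $W=\im t\oplus\ker t^*$ we get $\ker m=\im t$. Taking orthogonal
complements gives $\im m=\ker t^*$. The map $t^*$ is onto because $t$
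is injective.
\end{pf}

\section{The Yang-Mills detour complex}\label{ymsect}

Let $D$ be a connection on a vector bundle $V$, with curvature $F$. We
couple it to $\nd$ and use the same letter. Then
$(d^D\Phi)_{ab}=D_a\Phi_b-D_b\Phi_a$ on 1-forms, and $\delta^D$ is
minus the divergence on the first index. Define
$M^D:\ce^1(V)\to\ce_1(V)$ by
\begin{equation}\label{MD}
(M^D\Phi)_b=-D^a(d^D\Phi)_{ab}+F_{ab}\Phi^a .
\end{equation}
For a section $f$ of $V$, the Leibniz rule gives
\begin{equation}\label{current}
(M^Dd^Df)_b=-D^a(F_{ab}f)+F_{ab}D^af=(\delta^DF)_b\,f .
\end{equation}

\begin{theorem}\label{ymthm}
The Yang-Mills equation $\delta^DF=0$ is necessary and sufficient for
\[
\ce^0(V)\xrightarrow{d^D}\ce^1(V)\xrightarrow{M^D}\ce_1(V)
\xrightarrow{\delta^D}\ce_0(V)
\]
to be a complex. For any $D$, this sequence is\\
{\rm(i)} formally self-adjoint, if $D$ preserves a non-degenerate
symmetric or Hermitian form on $V$;\\
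{\rm(ii)} elliptic, if $g$ is Riemannian;\\
{\rm(iii)} conformally invariant, if $n=4$.
\end{theorem}
\begin{pf}
For $\Psi\in\ce^1(V^*)$, integration by parts gives
\begin{equation}\label{ymform}
\int\Psi^b(M^D\Phi)_b
=\int\tfrac12(d^D\Psi)^{ab}(d^D\Phi)_{ab}+\Psi^bF_{ab}\Phi^a .
\end{equation}
The curvature $F_{ab}$ is skew in $ab$, and that of $V^*$ is minus its
transpose. So the right side is symmetric under the exchange of
$(V,\Phi)$ with $(V^*,\Psi)$, and the sequences for $V$ and $V^*$ are
formal transposes of each other. This gives (i). Together with
\eqref{current}, applied to $V$ and to $V^*$, it gives the first
assertion. The metric enters \eqref{ymform} only through the volume
density and two inverse metrics, whence (iii). For (ii) choose any
inner product on a fibre of $V$. The kernel of the symbol of
$\delta^D$ is given by $\xi^a\Phi_a=0$, and there the symbol of $M^D$
is $|\xi|^2$. Lemma \ref{test} applies.
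\end{pf}

\section{The two natural complexes}

\subsection{The complex for Einstein scales}\label{einsect}

Write $\TFS$ for the trace-free symmetric part of a 2-tensor. For
$\si\in\ce^0[1]$ and $h\in\ce^{1,1}[1]$ put
\begin{align*}
(P\si)_{ab}&=\TFS(\nd_a\nd_b\si+\Rho_{ab}\si),\\
(Qh)_{abc}&=2\nd_{[a}h_{b]c}+2g_{c[a}\tau_{b]},\qquad
 \tau_b=-\tfrac1{n-1}\nd^ch_{bc}.
\end{align*}
Thus $Qh$ is the trace-free part of $2\nd_{[a}h_{b]c}$. The middle
operator is
\begin{equation}\label{MT}
\begin{aligned}
(\MT h)_{bc}&=-\TFS\bigl(\nd^a(Qh)_{abc}+C_{bacd}h^{ad}\bigr)\\
&=-\TFS\bigl(\nd^a(\nd_ah_{bc}-\nd_bh_{ac})
 -\tfrac1{n-1}\nd_b\nd^ah_{ac}+C_{bacd}h^{ad}\bigr).
\end{aligned}
\end{equation}
The second line is the operator displayed in \cite[\S4.1]{GSS}.

\begin{theorem}\label{einthm}
For $n\geq3$ consider
\[
\ce^0[1]\xrightarrow{P}\ce^{1,1}[1]\xrightarrow{\MT}\ce_{1,1}[-1]
\xrightarrow{P^*}\ce_0[-1].
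\]
{\rm(i)} This sequence is formally self-adjoint, and
\begin{equation}\label{MP}
(\MT P\si)_{bc}=-\TFS\bigl(B_{bc}\si+(n-4)A_{bcd}\nd^d\si\bigr).
\end{equation}
Hence it is a complex whenever $g$ is semi-harmonic.\\
{\rm(ii)} It is elliptic when $g$ is Riemannian.\\
{\rm(iii)} When $n=4$ its operators are conformally invariant, and it
is a complex exactly when $B=0$.
\end{theorem}
\begin{pf}
(i) As $Qh$ is trace-free and skew in its first two indices, for
$k\in\ce^{1,1}[1]$ we have
\begin{equation}\label{einform}
\int k^{bc}(\MT h)_{bc}
=\int\tfrac12(Qk)^{abc}(Qh)_{abc}-C_{bacd}k^{bc}h^{ad}.
\end{equation}
This is symmetric in $h$ and $k$, so the sequence is formally
self-adjoint.

Now let $\mu=\nd\si$ and $h=P\si$, so that
$h_{bc}=\nd_b\mu_c+\Rho_{bc}\si+\rho g_{bc}$ for some $\rho$. Modulo
terms of the form $g_{c[a}\nu_{b]}$, the Ricci identity and
\eqref{decomp} give
\[
2\nd_{[a}h_{b]c}\equiv
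R_{abcd}\mu^d+A_{cab}\si+\mu_a\Rho_{bc}-\mu_b\Rho_{ac}
\equiv C_{abcd}\mu^d+A_{cab}\si .
\]
The last expression is trace-free, so it equals $(Qh)_{abc}$. By
\eqref{bianchi} its divergence is
\begin{align*}
\nd^a(Qh)_{abc}
&=(n-3)A_{bcd}\mu^d+C_{abcd}(h^{ad}-\Rho^{ad}\si)
  +\si\nd^aA_{cab}+A_{cab}\mu^a\\
&=-C_{bacd}h^{ad}+B_{cb}\si+\bigl((n-3)A_{bcd}-A_{cbd}\bigr)\mu^d .
\end{align*}
Symmetrising over $bc$ gives \eqref{MP}. On a semi-harmonic manifold
we therefore have $\MT P=0$, and $P^*\MT=0$ is its adjoint.

(ii) Let $t$ and $m$ be the symbols of $P$ and $\MT$ at a unit covector
$\xi$. Then $t\si=-\TFS(\xi_a\xi_b)\si$ is injective, and $mt=0$ since
\eqref{MP} has order less than four. Take an orthonormal basis with
$e_1=\xi$. If $h\in\ker t^*$ then $h_{11}=0$, and so
$|h|^2\geq2\sum_j|h_{1j}|^2$. By \eqref{MT},
\[
\langle mh,h\rangle=|h|^2-\tfrac n{n-1}\textstyle\sum_j|h_{1j}|^2
\geq\tfrac{n-2}{2(n-1)}|h|^2 .
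\]
Lemma \ref{test} applies.

(iii) By \eqref{rescale}, $\widehat\nd_a\widehat\nd_b\si$ differs from
$\nd_a\nd_b\si$ by $(\nd_a\Up_b-\Up_a\Up_b)\si$ and a multiple of
$g_{ab}$. So $P$ is invariant, and hence so is $P^*$. Also
$\widehat\nd_{[a}h_{b]c}=\nd_{[a}h_{b]c}+g_{c[a}h_{b]d}\Up^d$, so $Q$
is invariant. The integrand on the right of \eqref{einform} is thus an
invariant density of weight $-4$, which makes $\MT$ invariant for
$n=4$. In that dimension \eqref{MP} reads $\MT P\si=-B\si$.
\end{pf}

\noindent{\bf Remarks:} In \cite{GSS} the operator \eqref{MT} arises by
pulling back the form \eqref{ymform} of the standard tractor connection
along $h\mapsto(0,h_{ab},\tau_a)$. We have not used this, but it is
quickly confirmed. If $\Phi$ is that tractor-valued 1-form, then
$\Phi$, $d^D\Phi$ and $F_{ab}\Phi^a$ have zero first slot, and middle
slots $h$, $Qh$ and $C_{abcd}h^{ad}$. The tractor metric then pairs
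only the middle slots, and \eqref{ymform} becomes \eqref{einform}.

The arXiv text of \cite{GSS} prints the Cotton term of \eqref{MP} with
the opposite sign. The sign above is the one consistent with the
definition of $A$, and with the divergence of the tractor curvature,
given there. None of the conclusions is affected.

\subsection{The complex for twistor spinors}\label{twsect}

Suppose now that the manifold is spin. Let $\bS$ be the Dirac spinor
bundle, taken with weight zero, and normalise Clifford multiplication
by
\[
\beta_a\beta_b+\beta_b\beta_a=-g_{ab},\qquad\text{so that}\qquad
\beta^a\beta_a=-\tfrac n2 .
\]
Let $\langle\,,\rangle$ be the usual parallel Hermitian form on
spinors. It is positive definite in Riemannian signature, and the
$\beta_a$ are skew-adjoint for it (the final Remark covers the
signatures where they must be taken self-adjoint). For $\psi$ of
weight $w$, and $\upsilon=\Up_b\beta^b$, we have the standard formulae
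(see \cite{BFGK})
\begin{equation}\label{spinfacts}
[\nd_a,\nd_b]\psi=-\tfrac12R_{abcd}\beta^c\beta^d\psi,\qquad
\widehat\nd_a\psi=\nd_a\psi+(w-\tfrac12)\Up_a\psi-\beta_a\upsilon\psi .
\end{equation}

Let $\Tw$ be the bundle of $\bS[1/2]$-valued 1-forms with
$\beta^au_a=0$; we use one symbol for a bundle and its sections. The
orthogonal projection onto $\Tw$ is
$(\pi u)_a=u_a+\frac2n\beta_a\beta^bu_b$, and it annihilates the forms
$\beta_a\chi$. By \eqref{spinfacts} the twistor operator
$\bT=\pi\nd:\bS[1/2]\to\Tw$ is conformally invariant. Put
$\overline\bS=\bS[-n]$ and $\overline\Tw=\Tw[1-n]$.

\begin{theorem}\label{twthm}
Let $n\geq4$, and define $\MS$ by \eqref{MS} below. Then $\MS$ has
order three, and
\[
\bS[1/2]\xrightarrow{\bT}\Tw\xrightarrow{\MS}\overline\Tw
\xrightarrow{\bT^*}\overline\bS[-1/2]
\]
is formally self-adjoint. It is a complex whenever $g$ is
semi-harmonic, and it is elliptic when $g$ is Riemannian. When $n=4$
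its operators are conformally invariant, and it is a complex exactly
when $B=0$.
\end{theorem}

The spin-tractor bundle is $\Sigma=\bS[1/2]\oplus\bS[-1/2]$, where a
change of metric acts on the two slots by
$(\widehat\psi,\widehat\varphi)=(\psi,\varphi+\upsilon\psi)$. Note that
the first slot is independent of the metric. With
$p_a=\Rho_{ab}\beta^b$, define a connection and a Hermitian form on
$\Sigma$ by
\begin{gather*}
D_a=\nd_a+N_a,\qquad
N_a=\begin{pmatrix}0&\beta_a\\p_a&0\end{pmatrix},\\
H\bigl((\psi,\varphi),(\psi',\varphi')\bigr)
=\langle\varphi,\psi'\rangle+\langle\psi,\varphi'\rangle .
\end{gather*}
We abbreviate $W_{ab}=-\frac12C_{abcd}\beta^c\beta^d$,
$Y_b=-\frac12A_{bcd}\beta^c\beta^d$ and $\alpha_{ab}=A_{cab}\beta^c$. A
product of three $\beta$'s is its totally skew part plus terms
containing the metric. Since $C$ is trace-free, \eqref{bianchi} gives
\begin{equation}\label{weyltrace}
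\beta^aW_{ab}=0=W_{ab}\beta^a .
\end{equation}

\begin{lemma}\label{conn}
Both $D$ and $H$ are conformally invariant, $D$ preserves $H$, and
\[
F_{ab}=\begin{pmatrix}W_{ab}&0\\ \alpha_{ab}&W_{ab}\end{pmatrix},
\qquad
D^aF_{ab}=\begin{pmatrix}(n-4)Y_b&0\\B_{bc}\beta^c&(n-4)Y_b\end{pmatrix}.
\]
\end{lemma}
\begin{pf}
The claims about $H$ hold because $\beta_a$, $p_a$ and $\upsilon$ are
skew-adjoint. By \eqref{spinfacts} and \eqref{rescale} we have
$\widehat\nd_a=\nd_a-\beta_a\upsilon$ on $\bS[1/2]$,
$\widehat\nd_a=\nd_a+\upsilon\beta_a$ on $\bS[-1/2]$, and
$\widehat p_a=p_a-\nd_a\upsilon-\upsilon\beta_a\upsilon$. Hence
\begin{align*}
\widehat\nd_a\psi+\beta_a\widehat\varphi&=\nd_a\psi+\beta_a\varphi,\\
\widehat\nd_a\widehat\varphi+\widehat p_a\psi
&=\nd_a\varphi+p_a\psi+\upsilon(\nd_a\psi+\beta_a\varphi),
\end{align*}
which is the invariance of $D$.

The matrix $[N_a,N_b]$ is diagonal. Its entries $2\beta_{[a}p_{b]}$
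and $2p_{[a}\beta_{b]}$ agree because $\Rho$ is symmetric, and by
\eqref{decomp} they cancel the Schouten part of
$-\frac12R_{abcd}\beta^c\beta^d$. The only entry of $2\nd_{[a}N_{b]}$
is $\alpha_{ab}$. This gives $F$.

Finally $D^aF_{ab}=\nd^aF_{ab}+[N^a,F_{ab}]$, and by \eqref{bianchi}
and \eqref{weyltrace} the two terms are
\[
\begin{pmatrix}(n-3)Y_b&0\\ \nd^aA_{cab}\,\beta^c&(n-3)Y_b\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}\beta^a\alpha_{ab}&0\\
{[p^a,W_{ab}]}&-\alpha_{ab}\beta^a\end{pmatrix}.
\]
As $A$ is trace-free and $A_{cab}-A_{acb}=A_{bac}$, both diagonal
entries of the second matrix equal $-Y_b$. The Clifford relation gives
$[\beta_d,W_{ab}]=C_{abdc}\beta^c$, so the lower left entries add up
to $B_{cb}\beta^c$.
\end{pf}

\begin{proposition}\label{split}
For each $u\in\Tw$ there is exactly one $L_1u\in\ce^1(\Sigma)$ with
first slot $u$ such that the first slot $K$ of $d^DL_1u$ satisfies
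$\beta^aK_{ab}=0$. It is $L_1u=(u,\Lambda u)$, where
\begin{equation}\label{Lambda}
(\Lambda u)_b=\tfrac2{n-2}
\bigl(\beta^a\nd_au_b-\tfrac1{n-1}\beta_b\nd^au_a\bigr).
\end{equation}
The operator $L_1$ is conformally invariant, and $L_1\bT=d^DL_0$, where
$L_0\psi=(\psi,\frac2n\beta^a\nd_a\psi)$.
\end{proposition}
\begin{pf}
For a 1-form $(u,\varphi)$ we have
$K_{ab}=2\nd_{[a}u_{b]}+2\beta_{[a}\varphi_{b]}$. Since $\beta^au_a=0$,
the condition $\beta^aK_{ab}=0$ reads
\[
\tfrac{n-2}2\varphi_b-\beta_b\beta^a\varphi_a=\beta^a\nd_au_b .
\]
Contracting with $\beta^b$ gives $(n-1)\beta^a\varphi_a=-\nd^au_a$, and
substituting back gives $\varphi=\Lambda u$. In particular the
left side is an injective, hence bijective, algebraic function of
$\varphi$. So the solution exists and is unique.

The characterisation involves only $d^D$ and first slots, so $L_1$ is
conformally invariant. The 1-form $d^DL_0\psi$ has first slot
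$\bT\psi$. Its exterior derivative $FL_0\psi$ has first slot
$W_{ab}\psi$, which satisfies the trace condition by
\eqref{weyltrace}. By uniqueness $d^DL_0\psi=L_1\bT\psi$.
\end{pf}

Formula \eqref{Lambda} shows that $L_1$ is the splitting operator of
\cite[\S4.2]{GSS}. Its formal adjoint with respect to $H$ is
$L_1^*(x,z)=\pi z+\Lambda^*x$, and as there we set
\begin{equation}\label{MS}
\MS=L_1^*M^DL_1 .
\end{equation}

\begin{pf}[Proof of Theorem \ref{twthm}]
By Theorem \ref{ymthm}, Lemma \ref{conn} and Proposition \ref{split},
$\MS$ is formally self-adjoint, and conformally invariant if $n=4$.
By \eqref{current},
\begin{equation}\label{MST}
\MS\bT=L_1^*M^Dd^DL_0=L_1^*(\delta^DF)L_0 .
\end{equation}
If $g$ is semi-harmonic this vanishes, by Lemma \ref{conn}, and so
does its adjoint $\bT^*\MS$. If $n=4$ then, since
$\beta^aB_{ab}\beta^b=0$, it reads
\[
(\MS\bT\psi)_a=-B_{ab}\beta^b\psi .
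\]
This vanishes for all $\psi$ only if $B=0$, as we see by
anticommuting $B_{ab}\beta^b$ with $\beta_c$.

It remains to examine the symbol. Say that a $\Sigma$-valued linear
differential expression in $u$ has {\em degree} $k$ if its first slot
has order at most $k$ and its second slot has order at most $k+1$.
Then $L_1u$ has degree $0$. Applying $D_a$ raises the degree by one,
while applying $F$, or the entry $p_a$ of $N_a$, does not raise it.
The operator $L_1^*$ turns degree $2$ into order at most $3$. So $\MS$
has order at most three, and its third order symbol $m$ is found by
dropping $F$ from \eqref{MD} and replacing the $D_a$ with the
commuting matrices
\[
Z_a=\begin{pmatrix}i\xi_a&\beta_a\\0&i\xi_a\end{pmatrix}.
\]
That is,
\[
\langle mu,v\rangle=H\bigl(-Z^aZ_a\Phi_b+Z_bZ^a\Phi_a,\;\Psi^b\bigr),
\]
where $\Phi$ and $\Psi$ are $L_1u$ and $L_1v$ with $\nd$ replaced by
$i\xi$.

Let $\xi$ be non-null, and let $\cN$ be the space of $u$ in the fibre
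of $\Tw$ with $\xi^au_a=0$. This is the analogue of $\Tw$ for the
hyperplane $\xi^\perp$, so it is non-zero and $\langle\,,\rangle$ is
non-degenerate on it. The Dirac symbol $s=i\xi_a\beta^a$ is
self-adjoint, has square $\frac12|\xi|^2$, and preserves $\cN$. Put
$c=\frac2{n-2}$. For $u,v\in\cN$ we have $\Phi=(u,csu)$ and
$\Psi=(v,csv)$. Therefore $Z^a\Phi_a=0$, and
\[
-Z^aZ_a\Phi=\begin{pmatrix}|\xi|^2&-2s\\0&|\xi|^2\end{pmatrix}
\begin{pmatrix}u\\csu\end{pmatrix}
=|\xi|^2\begin{pmatrix}(1-c)u\\csu\end{pmatrix}.
\]
Pairing with $\Psi$ gives
\begin{equation}\label{symbol}
\langle mu,v\rangle=c(2-c)|\xi|^2\langle su,v\rangle
=\frac{4(n-3)}{(n-2)^2}\,|\xi|^2\langle su,v\rangle .
\end{equation}
As $n\geq4$ and $s$ is invertible, $m$ is injective on $\cN$. In
particular $\MS$ has order exactly three.

In Riemannian signature every $\xi\neq0$ is non-null. The symbol
$t\psi=\pi(i\xi\otimes\psi)$ of $\bT$ is injective, because
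$\xi^a(t\psi)_a=i\frac{n-1}n|\xi|^2\psi$. Its adjoint is
$t^*u=-i\xi^au_a$, so $\ker t^*=\cN$. Lastly $mt=0$, since \eqref{MST}
has order less than four. Lemma \ref{test} now gives ellipticity.
\end{pf}

\noindent{\bf Remark:} In some indefinite signatures of odd dimension
the Hermitian form on spinors can only be chosen to make the $\beta_a$
self-adjoint. One then takes
$H=i\langle\varphi,\psi'\rangle-i\langle\psi,\varphi'\rangle$, and
Lemma \ref{conn} still holds. Now $L_1^*(x,z)=i\pi z-i\Lambda^*x$ and
$s$ is skew-adjoint, so the right side of \eqref{symbol} is multiplied
by $i$. Nothing else in the proof changes.

\end{document}
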